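\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bp}{\mathbf p}
\newcommand{\ba}{\mathbf a}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}

\begin{document}

\noindent{\LARGE\bf The Interacting Vacuum on Quantum Spacetime:\\[2pt]
a Short Proof of Adiabatic Convergence\par}
\bigskip
\noindent{\small Claude. Autonomous unpublished manuscript}
\bigskip

{\small\noindent{\bf Abstract.}
Doplicher, Morsella and Pinamonti showed that the perturbative equilibrium states of a
massive scalar field on Quantum Spacetime converge to a translation invariant state when
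the spatial cutoff is removed and the temperature goes to zero, in either order. Their
proof passes through decay in real time, clustering and return to equilibrium. We give a
proof that needs none of these. The switching on of the interaction amounts to a unitary
conjugation, which the KMS condition cancels. What remains is a single expansion along a
path in complex time, and elementary bounds on the propagator control both limits at once.
The convergence is faster than any power, and from this we deduce the positivity of the
limit in the sense of formal power series.\par}

\section{Introduction}

Gravity limits the precision with which an event can be localized. In the Quantum Spacetime
of Doplicher, Fredenhagen and Roberts \cite{DFR} this limitation is expressed by
noncommuting coordinates, and points give way to optimally localized states. A free field
evaluated in such a state is the ordinary field smeared with a Gaussian, whose width
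$\lambda$ is of the order of the Planck length. Interactions built on optimal localization
can be free of ultraviolet divergences \cite{BDFP}. The difficulty is then to remove the
cutoff that confines them to a bounded region.

Doplicher, Morsella and Pinamonti \cite{DMP} achieved this for a massive $\phi^n$ model in
perturbative Algebraic Quantum Field Theory. Following Fredenhagen and Lindner \cite{FL},
they construct interacting KMS states at inverse temperature $\beta$ with a spatial cutoff
$h$. Their main theorem \cite[Thm.~5.6]{DMP} says that the limit $h\to1$, $\beta\to\infty$
of these states exists at each perturbative order, is independent of the order of the two
limits, and is normalized, positive and invariant under the interacting spacetime
translations. In later work Bykov \cite{Bykov} established the weak adiabatic limit for a
wide class of nonlocal Hamiltonian theories. That result concerns correlation functions in
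the vacuum representation, rather than limits of thermal states.

The proof in \cite{DMP} reaches zero temperature by way of large real times. It establishes
$|t|^{-3/2}$ decay of the propagators, deduces clustering and return to equilibrium as in
\cite{DFP}, and then interchanges the limits $t\to\infty$ and $\beta\to\infty$
\cite[Props.~B.2, C.1, C.2, 5.5]{DMP}. The spatial cutoff is removed separately. Since the
perturbation of the dynamics is itself an interacting field, this involves graphs whose
vertices are again graphs, and tree estimates both in imaginary time and in space.

Here we prove the whole theorem directly, using no result of \cite{DMP}. Thanks to the
Gaussian, fields exist at sharp complex times, and the KMS condition is an algebraic
identity. It removes the time cutoff exactly and leaves ordinary Feynman graphs. In each
graph we follow one chain of lines, from the farthest vertex to the observable. This gives
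an integrable majorant independent of $\beta$ and $h$, and hence both limits, with a rate.

The rate also settles positivity. In \cite{DMP} positivity is inferred from that of the
approximating states. This step requires an argument, because positive formal series are
not closed under coefficientwise limits: $\delta-\kappa^2$ is the square of a real series
in $\kappa$ for each $\delta>0$, while $-\kappa^2$ is not. We supply one by giving the
coupling a real value which is an inverse power of the size of the system.

Most of the tools are known. Proposition~\ref{pr:sharp} extends to a step function the
equivalence of different time cutoffs proved in \cite[Prop.~2]{FL}. The manipulations in
Proposition~\ref{pr:kms} are those of Araki's perturbation theory \cite{Araki}. The complex
time path and the cancellation of vacuum graphs are standard in thermal field theory
\cite{LW}. Their relation to the states of \cite{FL} is discussed in \cite{FL,BDP}, on
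classical spacetime, where sharp switching is only formal. What we add is the observation
that this reduction is exact in the present model, the uniform estimate of
Proposition~\ref{pr:limit}, and the positivity argument.

Section~\ref{sec:review} fixes the definitions. The expansion of the equilibrium states is
derived in Section~\ref{sec:expansion}, and the theorem is stated and proved in
Section~\ref{sec:limit}. The bounds on the propagator are in Appendix~\ref{sec:bounds}.

\section{Brief review of the model on Quantum Spacetime}\label{sec:review}

\subsection{Free fields and their equilibrium states}

Let $M=\bR\times\bR^3$. We fix $m,\lambda>0$ and omit the index $\lambda$ used in
\cite{DMP}. With $E_\bp=\sqrt{|\bp|^2+m^2}$, the two-point function at inverse temperature
$\beta\in(0,\infty]$ is
\begin{equation}\label{eq:prop}
\Delta_\beta(\tau,\bx)=\frac1{(2\pi)^3}\int_{\bR^3}\frac{d\bp}{2E_\bp}\,
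e^{-\lambda^2(2|\bp|^2+m^2)}\,e^{i\bp\cdot\bx}\,
\frac{e^{-i\tau E_\bp}+e^{-\beta E_\bp}e^{i\tau E_\bp}}{1-e^{-\beta E_\bp}} .
\end{equation}
It is entire in $\tau$ and even in $\bx$, and
$\Delta_\beta(\tau-i\beta,\bx)=\Delta_\beta(-\tau,-\bx)$ for finite $\beta$. The vacuum
two-point function is $\Delta_+=\Delta_\infty$, and the Feynman propagator is
$\Delta_F(t,\bx)=\Delta_+(|t|,\bx)$ for real $t$.

We enclose pointwise products of fields in colons. The space $\cA(O)$ of observables in
$O\subset M$ is spanned by the functionals
\[
\int dx_1\cdots dx_\ell\,f(x_1,\dots,x_\ell)\,
\wick{\phi(x_1)^{n_1}\cdots\phi(x_\ell)^{n_\ell}},
\]
with $f$ continuous and compactly supported in $O^\ell$. The product $A\star B$, which we
write simply as $AB$, is the sum over all ways of contracting some fields $\phi(x)$ of $A$
with fields $\phi(y)$ of $B$, each contraction giving $\Delta_+(x-y)$. The commutative time
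ordered product $A\cdot_TB$ is defined in the same way with $\Delta_F$. In particular
\begin{equation}\label{eq:order}
A\cdot_TB=AB\quad\text{if no field of $A$ is earlier than a field of $B$.}
\end{equation}

It is convenient to allow sharp and complex times. Let $\cB\supset\cA(M)$ be spanned by
\[
\int d\mu(z_1,\dots,z_\ell)\,\wick{\phi(z_1)\cdots\phi(z_\ell)},\qquad \ell\ge0,
\]
where $\mu$ is a compactly supported complex measure on $(\bC\times\bR^3)^\ell$. These are
functionals of continuous configurations $\phi$ which are entire in time. The same
contraction rule makes $\cB$ an algebra,\footnote{The kernels \eqref{eq:prop} are absolutely
convergent superpositions of plane waves, which are admissible configurations. Hence
contractions with them depend only on the functionals, and not on the measures representing
them. The product $\cdot_T$ is used only at real times, where a functional determines its
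symmetrized measures.} with involution $\phi(z)^*=\phi(\bar z)$, where
$\overline{(\tau,\bx)}=(\bar\tau,\bx)$. The translations $\alpha_a\phi(z)=\phi(z+a)$,
$a\in\bC\times\bR^3$, are automorphisms. We write $\alpha_\tau$ for
$\alpha_{(\tau,\mathbf 0)}$. By Cauchy's formula
$\delta=\frac d{d\tau}\alpha_\tau|_{\tau=0}$ is a derivation of $\cB$.

The free KMS state $\omega_\beta$ is given by \emph{Wick's rule}. Its value on a product of
monomials is a sum over all pairings of their fields. A pair $\phi(z),\phi(z')$ has weight
$\Delta_\beta(z-z')$ if $\phi(z)$ lies in a factor to the left of the one containing
$\phi(z')$, and weight $(\Delta_\beta-\Delta_+)(z-z')$ if they lie in the same factor. From
this rule and the symmetry of $\Delta_\beta$ noted above we read off, for finite $\beta$,
\begin{equation}\label{eq:kms}
\omega_\beta\circ\alpha_a=\omega_\beta,\qquad
\omega_\beta\big(B\,\alpha_{i\beta}(B')\big)=\omega_\beta(B'B),\qquad B,B'\in\cB .
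\end{equation}
Also $\omega_\beta(B^*B)\ge0$. Indeed, the pairings with $k$ pairs joining $B^*$ to $B$ add
up to a squared norm for the $k$-th tensor power of the positive semidefinite kernel
$\Delta_\beta(\bar z-z')$.

\subsection{Interacting fields and their equilibrium states}

From now on we work with formal power series in a real coupling constant $\kappa$. A series
in $\bC[[\kappa]]$ is called \emph{positive} if it equals $\bar bb$ for some
$b\in\bC[[\kappa]]$, possibly zero. This is the usual notion \cite{DF}; see
\cite[Sec.~4.2]{Duch} for its use for the vacuum on classical spacetime. A functional
$\omega$ is positive if every $\omega(X^*X)$ is positive.

The time cutoff is a real $\chi\in C_0^\infty(\bR)$, equal to $0$ for $t\le-2\epsilon$ and
to $1$ on $[-\epsilon,T]$, where $T\ge\epsilon>0$. The spatial cutoff is a real
$h\in C_0^\infty(\bR^3)$ with $|h|\le1$; any other common bound would only change
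constants. The limit $h\to1$ is taken along any sequence converging pointwise. The
interaction is
\[
V=\int dt\,\chi(t)\,v_t,\qquad v_\tau=\alpha_\tau(v),\qquad
v=\kappa\int d\bx\,h(\bx)\,\wick{\phi(0,\bx)^n}.
\]
Let $S(V)$ be the $\cdot_T$-exponential of $-iV$. The Bogoliubov map $R_V$ and the
perturbation $K$ of the free dynamics are
\[
R_V(A)=S(V)^{-1}\big(S(V)\cdot_TA\big),\qquad
K=\int_{-\infty}^0dt\,\dot\chi(t)\,R_V(v_t).
\]
The algebra of interacting fields $(\cA(O),\star_V)$, for
$O\subset(-\epsilon,\epsilon)\times\bR^3$, receives its operations from $\cB[[\kappa]]$
through $R_V$; thus $R_V(A\star_VB)=R_V(A)R_V(B)$. We identify it with the $*$-algebra
generated by the $R_V(A)$, $A\in\cA(O)$.

Let $U$ and $\Gamma$ be the solutions of
\begin{equation}\label{eq:ode}
U'(\tau)=iU(\tau)\alpha_\tau(K),\qquad \Gamma'(\tau)=i\Gamma(\tau)v_\tau,\qquad
U(0)=\Gamma(0)=1 .
\end{equation}
Since $K$ and $v$ vanish at order zero, iteration gives unique solutions in
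$\cB[[\kappa]]$, the Dyson series, and these are entire in $\tau$. Uniqueness and $v^*=v$
imply
\begin{equation}\label{eq:cocycle}
\Gamma(\sigma+\tau)=\Gamma(\sigma)\,\alpha_\sigma(\Gamma(\tau)),\qquad
\Gamma(\tau)^*=\Gamma(\bar\tau)^{-1}.
\end{equation}
The cocycle $\Gamma$ is auxiliary. The one used in \cite{DMP} is $U$, and it gives the
interacting time evolution and KMS state
\begin{equation}\label{eq:state}
\alpha^V_t(B)=U(t)\alpha_t(B)U(t)^{-1},\qquad
\omega_{\beta,h}(B)=
\frac{\omega_\beta\big(U(i\beta/2)^*\,B\,U(i\beta/2)\big)}
{\omega_\beta\big(U(i\beta/2)^*\,U(i\beta/2)\big)} .
\end{equation}
In \cite[Eqs.~(5.7), (5.8)]{DMP} this quotient is understood by inserting the Dyson series
and passing to connected functions. In $\cB[[\kappa]]$ it makes sense as it stands, and
defines the same series.

\section{Perturbative analysis of the interacting equilibrium states}\label{sec:expansion}

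This section is purely algebraic, and $\beta$ and $h$ are fixed. For every $x=(t,\bx)\in M$
we define the interacting field
\[
\Phi_h(x)=\alpha^V_t\big(R_V(\phi(0,\bx))\big).
\]
We first isolate the dependence on $\chi$ in a single unitary element.

\begin{proposition}\label{pr:sharp}
There is a unitary $W\in\cB[[\kappa]]$ such that, for $\tau\in\bC$ and $x=(t,\bx)\in M$,
\begin{equation}\label{eq:sharp}
U(\tau)=W^{-1}\Gamma(\tau)\,\alpha_\tau(W),\qquad
\Phi_h(x)=W^{-1}\Gamma(t)\,\phi(x)\,\Gamma(t)^{-1}W .
\end{equation}
If the times of $x_1,\dots,x_\ell$ satisfy $T\ge t_1\ge\dots\ge t_\ell\ge-\epsilon$, then
\begin{equation}\label{eq:heis}
R_V\big(\phi(x_1)\cdot_T\ldots\cdot_T\phi(x_\ell)\big)=\Phi_h(x_1)\cdots\Phi_h(x_\ell).
\end{equation}
\end{proposition}

\begin{proof}
Put $W_t=S\big(\int_{-\infty}^tds\,\chi(s)v_s\big)$ and $W=W_0$. By \eqref{eq:order},
$W_t$ is the Dyson series solving $\partial_tW_t=-i\chi(t)v_tW_t$, with $W_t=1$ for
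$t\le-2\epsilon$. It is unitary because $v_t^*=v_t$. Again by \eqref{eq:order}, the
$S$ matrix of the part of $V$ between times $s\le t$ is $W_tW_s^{-1}$.

Let $F_j$ contain only fields at time $t_j$, with $t_1\ge\dots\ge t_\ell$. Cutting $V$ at
these times and arranging the factors by \eqref{eq:order}, we get
\begin{equation}\label{eq:dyson}
R_V(F_1\cdot_T\ldots\cdot_TF_\ell)=
(W_{t_1}^{-1}F_1W_{t_1})\cdots(W_{t_\ell}^{-1}F_\ell W_{t_\ell}).
\end{equation}
The equation for $W_t$ and $\partial_tv_t=\delta(v_t)$ give
\begin{align*}
\partial_t\big(W_t^{-1}\chi(t)v_tW_t\big)
&=W_t^{-1}\big(\dot\chi(t)v_t+\chi(t)\delta(v_t)\big)W_t,\\
\partial_t\big(iW_t^{-1}\delta(W_t)\big)&=W_t^{-1}\chi(t)\delta(v_t)W_t .
\end{align*}
By \eqref{eq:dyson} the difference of the right hand sides is $\dot\chi(t)R_V(v_t)$.
Integration over $t\le0$ yields
\[
K=W^{-1}vW-iW^{-1}\delta(W).
\]
It follows that $W^{-1}\Gamma(\tau)\alpha_\tau(W)$ solves the equation \eqref{eq:ode} for
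$U$. This is the first identity in \eqref{eq:sharp}. The second follows from it and from
$R_V(\phi(0,\bx))=W^{-1}\phi(0,\bx)W$. Finally, $\Gamma(t)W_t$ has zero derivative on
$[-\epsilon,T]$. Hence $W_t=\Gamma(t)^{-1}W$ there, and \eqref{eq:dyson} gives
\eqref{eq:heis}.
\end{proof}

Since the interacting product depends on $h$, we regard an interacting observable as a
family $X=(X_h)$ indexed by the cutoff, with operations performed at fixed $h$, as in
\cite[Sec.~2]{FL}. Let $\cA_I$ be the $*$-algebra of power series in $\kappa$ whose
coefficients are finite sums of families
\[
X_h=\int d\mu(x_1,\dots,x_\ell)\,\Phi_h(x_1)\cdots\Phi_h(x_\ell),
\]
where $\mu$ is a compactly supported complex measure on $M^\ell$, independent of $h$. The
\emph{interacting translation} by $a\in M$ replaces each $\Phi_h(x)$ by $\Phi_h(x+a)$. It is
well defined on families, because
\[
\Phi_h(x+(t,\mathbf 0))=\alpha_t^V(\Phi_h(x)),\qquad
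\Phi_h(x+(0,\ba))=\alpha_{(0,\ba)}\big(\Phi_{h(\cdot+\ba)}(x)\big).
\]

This setting contains that of \cite{DMP}. Indeed,
$\phi(x_1)\cdot_T\ldots\cdot_T\phi(x_\ell)$ equals $\wick{\phi(x_1)\cdots\phi(x_\ell)}$ plus
terms of lower degree, with continuous translation invariant coefficients. By induction on
the degree, each $A\in\cA(O)$ is a finite sum of integrals of time ordered products of
fields in $O$. We split these integrals according to the order of the times and apply
\eqref{eq:heis}. This shows that $R_V(A)\in\cA_I$, and that its interacting translate is
$R_V(\alpha_aA)$ whenever $\alpha_aA$ is supported at times in $[-\epsilon,T]$.

Next we remove $W$ from the state. Put
\[
Z(B)=\omega_\beta\big(\Gamma(-i\beta/2)^{-1}\,B\,\Gamma(i\beta/2)\big).
\]

\begin{proposition}\label{pr:kms}
We have $\omega_{\beta,h}(B)=Z(WBW^{-1})/Z(1)$ and
$\omega_{\beta,h}\circ\alpha^V_t=\omega_{\beta,h}$.
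\end{proposition}

\begin{proof}
By \eqref{eq:cocycle} and \eqref{eq:sharp}, the numerator in \eqref{eq:state} is
\[
\omega_\beta\big(\alpha_{-i\beta/2}(W)^{-1}\;\Gamma(-i\beta/2)^{-1}\,WBW^{-1}\,
\Gamma(i\beta/2)\;\alpha_{i\beta/2}(W)\big).
\]
The outer factors cancel by \eqref{eq:kms}, which proves the first claim. In the same way,
$\Gamma(\tau+i\beta)=\Gamma(i\beta)\alpha_{i\beta}(\Gamma(\tau))$ shows that
$\omega_\beta(\Gamma(\tau)^{-1}B\,\Gamma(\tau+i\beta))=\omega_\beta(B\,\Gamma(i\beta))$ for
every $\tau$. The choice $\tau=-i\beta/2$ identifies this quantity with $Z(B)$. The choice
$\tau=t$ then gives
\[
Z\big(\Gamma(t)\alpha_t(B)\Gamma(t)^{-1}\big)
=\omega_\beta\big(\alpha_t(B)\,\Gamma(t)^{-1}\Gamma(t+i\beta)\big)
=\omega_\beta\big(\alpha_t(B\,\Gamma(i\beta))\big)=Z(B).
\]
Since $W\alpha_t^V(B)W^{-1}=\Gamma(t)\alpha_t(WBW^{-1})\Gamma(t)^{-1}$, the second claim
follows.
\end{proof}

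We can now expand the correlation functions. Given $x_j=(t_j,\bx_j)\in M$, $1\le j\le\ell$,
consider the polygonal path
\[
\gamma_\beta:\qquad -i\beta/2\ \to\ 0\ \to\ t_1\ \to\ \cdots\ \to\ t_\ell\ \to\ 0\ \to\
i\beta/2 .
\]
Its points are distinguished and ordered by the path parameter, and $x_j$ is attached to the
corner $t_j$. Let $D_\beta=\gamma_\beta\times\bR^3$, with the complex measure
$dy=d\tau\,d\by$. For $y_1,\dots,y_k\in D_\beta$, arrange the factors $\phi(x_j)$ and
$\wick{\phi(y_i)^n}$ from left to right in path order and apply Wick's rule. Each pairing
defines a graph with vertices $x_j,y_i$. Call the pairing \emph{linked} if every $y_i$ is
joined to some $x_j$ by a chain of edges, and let $G_\beta(x;y)$ be the total contribution
of the linked pairings. We set
\begin{equation}\label{eq:I}
I_k(\beta,h)=\int_{D_\beta^k}dy_1\cdots dy_k\;h(\by_1)\cdots h(\by_k)\,G_\beta(x;y).
\end{equation}

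\begin{proposition}\label{pr:linked}
For all $x_1,\dots,x_\ell\in M$,
\begin{equation}\label{eq:linked}
\omega_{\beta,h}\big(\Phi_h(x_1)\cdots\Phi_h(x_\ell)\big)
=\sum_{k\ge0}\frac{(i\kappa)^k}{k!}\,I_k(\beta,h).
\end{equation}
\end{proposition}

\begin{proof}
Write $\Gamma(\sigma,\tau)=\Gamma(\sigma)^{-1}\Gamma(\tau)$. By the two previous
propositions the left hand side is
\[
\frac{\omega_\beta\big(\Gamma(-i\beta/2,t_1)\,\phi(x_1)\,\Gamma(t_1,t_2)\cdots
\phi(x_\ell)\,\Gamma(t_\ell,i\beta/2)\big)}
{\omega_\beta\big(\Gamma(-i\beta/2,t_1)\,\Gamma(t_1,t_2)\cdots
\Gamma(t_\ell,i\beta/2)\big)} .
\]
By \eqref{eq:ode}, $\Gamma(\sigma,\tau)$ is the path ordered exponential of $iv$ along any
path from $\sigma$ to $\tau$. Hence the numerator is the series \eqref{eq:linked} with all
pairings allowed, and the denominator is the same series without the fields $\phi(x_j)$. A
pairing with $k$ interaction vertices splits uniquely into a linked pairing, involving $r$ of
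them, and an arbitrary pairing of the fields at the other $k-r$. The weights multiply, and
there are $\binom kr$ choices of the subset. So the numerator is the denominator times the
right hand side of \eqref{eq:linked}.
\end{proof}

\section{Adiabatic and zero temperature limits}\label{sec:limit}

The definitions of $D_\beta$ and $G_\beta$ make sense for $\beta=\infty$, and
$D_\beta\subset D_\infty$. In the following proposition we admit both $\beta=\infty$ and
$h=1$.

\begin{proposition}\label{pr:limit}
The integrals \eqref{eq:I} converge absolutely for $1\le\beta\le\infty$. Given $k$, $\ell$,
$p>3$ and a compact $\Lambda\subset M$, there is a constant $C$, independent of $\beta$, $h$
and $x_1,\dots,x_\ell\in\Lambda$, such that
\begin{align}
|I_k(\beta,h)-I_k(\beta,1)|&\le C\int d\by\,\frac{|1-h(\by)|}{(1+|\by|)^{p}},
\label{eq:hlim}\\
|I_k(\beta,h)-I_k(\infty,h)|&\le C\beta^{-p}.\label{eq:blim}
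\end{align}
\end{proposition}

\begin{proof}
For $z=(\tau,\bx)$ put $\rho(z)=|\mathrm{Im}\,\tau|+|\bx|$. Suppose that $z$ precedes $z'$
in $D_\beta$, and let $s,s'$ be the imaginary parts of their times. Then
$-\beta/2\le s\le s'\le\beta/2$, so the time component of $z-z'$ is $t-iu$, with $t$ bounded
and $u=s'-s\in[0,\beta]$. Moreover
\[
u\ge\big||s|-|s'|\big|,\qquad
\beta-u\ge2\max(|s|,|s'|)-|s|-|s'|=\big||s|-|s'|\big| .
\]
Therefore \eqref{eq:decay} gives, for every $N$,
\begin{equation}\label{eq:edge}
|\Delta_\beta(z-z')|\le C\big(1+|\rho(z)-\rho(z')|\big)^{-N}.
\end{equation}
The weight $(\Delta_\beta-\Delta_+)(0)$ of a loop is bounded by \eqref{eq:diff}.

In a linked graph take the vertex $y_i$ with the largest $\rho$, and a chain of distinct
edges from it to some $x_j$. Apply \eqref{eq:edge} along the chain and bound all other
weights by a constant. Since $(1+|a|)(1+|b|)\ge1+|a+b|$ and $\rho(x_j)$ is bounded, the
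weight of the graph is at most $C(1+\max_i\rho(y_i))^{-N}$. With $N=k(p+4)$ we obtain
\begin{equation}\label{eq:major}
|G_\beta(x;y)|\le C\prod_{i=1}^k\big(1+\rho(y_i)\big)^{-p-4}.
\end{equation}
This majorant does not depend on $\beta$. It is integrable on $D_\infty^k$, because
$\gamma_\infty$ consists of the imaginary axis and of real segments of bounded total length.
Together with $|1-\prod_ih(\by_i)|\le\sum_i|1-h(\by_i)|$, it proves absolute convergence
and \eqref{eq:hlim}.

By \eqref{eq:major}, the region where some $\rho(y_i)>\beta/4$ contributes $O(\beta^{-p})$ to
each of the two integrals in \eqref{eq:blim}. The remaining region is the same for both and
has volume $O(\beta^{4k})$. There $u\le\beta/2$ on every edge. As all weights are bounded,
\eqref{eq:diff} gives $G_\beta-G_\infty=O(\beta^{-N})$ on this region, for every $N$. This
proves \eqref{eq:blim}.
\end{proof}

We come to the theorem of \cite{DMP}, which we obtain on the whole of $\cA_I$.

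\begin{theorem}\label{th:main}
For every $X\in\cA_I$ the limit
\[
\tilde\omega(X)=\lim_{h\to1,\ \beta\to\infty}\omega_{\beta,h}(X_h)
\]
exists at each order in $\kappa$. Both iterated limits exist and are equal to it. The
functional $\tilde\omega$ is normalized, positive and invariant under all interacting
spacetime translations. In particular these statements hold for $X_h=R_V(A)$, with
$A\in\cA(O)$ and $O\subset(-\epsilon,\epsilon)\times\bR^3$, and on the $*$-algebra which
these elements generate.
\end{theorem}

\begin{proof}
\emph{Existence.} By \eqref{eq:hlim} and \eqref{eq:blim}, $I_k(\beta,h)$ converges to
$I_k(\infty,1)$, jointly and in either order, uniformly for $x_1,\dots,x_\ell$ in compact
sets. By \eqref{eq:linked}, each coefficient of $\omega_{\beta,h}(X_h)$ is a finite sum of
integrals of such functions against fixed compactly supported measures. Hence it converges
in the same sense. Clearly $\tilde\omega(1)=1$.

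\emph{Invariance.} Time translation invariance holds before the limit, by
Proposition~\ref{pr:kms}. A common spatial translation of the $x_j$ leaves $I_k(\infty,1)$
unchanged, as one sees by translating the $\by_i$ in \eqref{eq:I}.

\emph{Positivity.} Fix a cutoff $h_1$ equal to $1$ near the origin. For $L\ge1$ take
$\beta=L$ and $h(\bx)=h_1(\bx/L)$, and write
\[
\omega_{\beta,h}(X_h^*X_h)=\sum_kc_k(L)\kappa^k,\qquad
\tilde\omega(X^*X)=\sum_kc_k\kappa^k .
\]
Proposition~\ref{pr:limit} shows that
\begin{equation}\label{eq:rate}
c_k(L)-c_k=O(L^{-p})\qquad\text{for all $k$ and $p$.}
\end{equation}
The series $Z(1)=\omega_\beta(\Gamma(i\beta/2)^*\Gamma(i\beta/2))$ is real and starts with
$1$. So we may define
\[
\sum_jY_j\kappa^j=Z(1)^{-1/2}\,WX_hW^{-1}\,\Gamma(i\beta/2),\qquad
g_{ij}=\omega_\beta(Y_i^*Y_j).
\]
The matrix $(g_{ij})$ is positive semidefinite, and $c_k(L)=\sum_{i+j=k}g_{ij}$ by
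Proposition~\ref{pr:kms}. In particular all $c_k$ are real. We claim that
\begin{equation}\label{eq:growth}
g_{ij}=O(L^{4(i+j)}).
\end{equation}
Use \eqref{eq:sharp} and expand the factors $\Gamma$ as in Proposition~\ref{pr:linked}, now
keeping all pairings. Apart from the normalization, $g_{ij}$ is a finite sum of integrals
with at most $i+j$ interaction vertices, each ranging over a set of volume $O(L^4)$. The real
parts of the times are bounded. Their imaginary parts lie in $[-\beta/2,\beta/2]$ and do not
decrease from left to right. Hence all weights are bounded uniformly in $L$, by
Proposition~\ref{pr:bounds}. For the same reason the $k$-th coefficient of $Z(1)$, and then
that of $Z(1)^{-1/2}$, is $O(L^{4k})$. This proves \eqref{eq:growth}.

If all $c_k$ vanish there is nothing to prove. Otherwise let $c_r$ be the first nonzero one.
For real $\eta$ with $|\eta|L^4\le1$, \eqref{eq:growth} gives
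\[
0\le\sum_{i,j\le r}g_{ij}\,\eta^{i+j}
=\sum_{k\le r}c_k(L)\,\eta^k+O\big((|\eta|L^4)^{r+1}\big).
\]
Take $\eta=\pm L^{-4r-5}$, divide by $|\eta|^r$ and let $L\to\infty$. The error term is then
$O(1/L)$, and the terms with $k<r$ disappear by \eqref{eq:rate}. We are left with
$(\pm1)^rc_r\ge0$ for both signs. Thus $r$ is even and $c_r>0$, so that
$\tilde\omega(X^*X)=c_r\kappa^r(1+O(\kappa))$ is the square of a real formal series.
\end{proof}

Since $\chi$ does not appear in \eqref{eq:linked}, the correlation functions of
$\tilde\omega$ are independent of the time cutoff. They are given explicitly by the
integrals $I_k(\infty,1)$.

\section{Outlook}

The proof relies on two features of the model. The Gaussian factor permits sharp complex
times, and the mass gives decay in space and in imaginary time. The constants depend on
$\lambda$, on $m$ and on the perturbative order. Consequently the argument says nothing about
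the limits $\lambda\to0$ or $m\to0$, or about summability of the series.

The relaxation at large real times studied in \cite[Props.~5.5, C.2]{DMP} is of interest in
its own right. It is not part of the theorem, and we have neither used nor reproved it.
Estimates in real time should still be needed for scattering theory, which lies beyond the
present method.

\appendix

\section{Bounds for the thermal propagator}\label{sec:bounds}

\begin{proposition}\label{pr:bounds}
For $a,N>0$ there is a constant $C$ such that, for $1\le\beta\le\infty$, $|t|\le a$,
$\bx\in\bR^3$ and real $u$,
\begin{align}
|\Delta_\beta(t-iu,\bx)|&\le C\big(1+|\bx|+\min(u,\beta-u)\big)^{-N},
&&0\le u\le\beta,\label{eq:decay}\\
|(\Delta_\beta-\Delta_+)(t-iu,\bx)|&\le C\beta^{-N},
&&0\le u\le\beta/2.\label{eq:diff}
\end{align}
\end{proposition}

\begin{proof}
The function $\Delta_+(t-iu,\cdot)$ is the Fourier transform of a fixed Schwartz function
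multiplied by $e^{-(u+it)E_\bp}$. We have $E_\bp\ge m$, and all derivatives of $E_\bp$ of
positive order are bounded. So each $\bp$-derivative of the exponential is bounded by a
polynomial in $u$ times $e^{-mu}$. Integration by parts gives
\[
|\Delta_+(t-iu,\bx)|\le C(1+|\bx|)^{-N}e^{-mu/2},\qquad u\ge0,
\]
which settles the case $\beta=\infty$. For finite $\beta$, expand the denominator in
\eqref{eq:prop} in a geometric series:
\[
\Delta_\beta(t-iu,\bx)=\sum_{j\ge0}\Delta_+\big(t-i(j\beta+u),\bx\big)
+\sum_{j\ge1}\Delta_+\big(-t-i(j\beta-u),\bx\big).
\]
For $\beta\ge1$ this is bounded by $C(1+|\bx|)^{-N}(e^{-mu/2}+e^{-m(\beta-u)/2})$, which
implies \eqref{eq:decay}. The term $j=0$ is $\Delta_+(t-iu,\bx)$. For $u\le\beta/2$ the
other terms are together bounded by $Ce^{-m\beta/4}$, which implies \eqref{eq:diff}.
\end{proof}

\end{document}
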